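\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\abar}{\overline{\alpha}_s}

\begin{document}

\title{Geometric scaling and parton saturation for targets of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove geometric scaling for the leading logarithmic Balitsky--Kovchegov equation at fixed coupling, with its full dependence on the impact parameter $b$ and on the dipole orientation. The scaling function and the rapidity dependence of the saturation scale are universal. The target, and a possible confining cut-off on gluon emission, enter only through one positive function of $b$. For a localised target and the unmodified kernel we also obtain the asymptotics of the $b$-integrated cross sections. The ratio of the elastic to the total dipole cross section tends to a universal number between $0.037$ and $0.071$, far below the black disc value $1/2$.
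\end{abstract}

\section{Introduction}

The Balitsky--Kovchegov (BK) equation \cite{BK} underlies the saturation picture of deeply inelastic scattering and the usual explanation of geometric scaling \cite{SGK}. The main theoretical conclusion of the review by Motyka, Golec-Biernat and Watt \cite{MGW} is that this scaling and the growth of the saturation scale $Q_S$ are universal. The statement is made there for initial conditions that are uniform in $b$, and its survival under non-perturbative effects is left as an expectation. It rests on the work of Munier and Peschanski \cite{MP}, who used Bramson's theorem \cite{Bramson} in the diffusive approximation and matched asymptotics for the full kernel; see also Ref.~\cite{MT} and the recent review \cite{Iancu}.

Several features of the non-uniform problem have been found by approximate or numerical methods. Travelling waves at non-zero momentum transfer were inferred from the linearised equation in Ref.~\cite{MPS}. Numerical solutions \cite{GBS,BS} show a saturation scale that factorises in $b$ and rapidity, with a tail $Q_S^2\propto b^{-4}$. Kovner and Wiedemann \cite{KW} estimated that the black area grows linearly with the dipole size and as a power of the energy. Berger and Sta\'sto \cite{BS} argued from conformal symmetry that this power is half of that of $Q_S^2$. Gubser \cite{Gubser} determined the $b$-profile of $SO(3)$-symmetric solutions, and asked whether the evolution approaches such solutions.

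As far as we know, none of these properties has been proved for a general target. We prove them here, without an expansion of the kernel or any symmetry of the initial condition. Theorem~\ref{th:local} gives the amplitude and the saturation scale up to terms that vanish at large rapidity, and allows for a confining modification of the kernel. Theorem~\ref{th:cross} gives the integrated cross sections and shows that the black disc limit of their ratio is never reached. Gubser's question is answered in the negative. The only deep input is Madaule's theorem on one-dimensional branching random walks \cite{Madaule}. It describes dipole sizes alone, so our main task is to control orientations and positions.

\section{Foundations: the BK equation and the dipole cascade}

We represent transverse positions by complex numbers, in units of a fixed length. A dipole $(u,v)$ has $r=v-u$ and $b=(u+v)/2$. With $t=\abar Y$, the equation is
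\begin{equation}\label{eq:BK}
\partial_tN_{uv}=\int\frac{\dd^2w}{2\pi}\,\frac{\theta(u,v,w)\,|u-v|^2}{|u-w|^2|w-v|^2}
\left[N_{uw}+N_{wv}-N_{uv}-N_{uw}N_{wv}\right],\qquad N|_{t=0}=h .
\end{equation}
The BK equation proper has $\theta\equiv1$. To model confinement we allow any continuous $\theta$ with values in $[0,1]$ that equals $1$ whenever $\min(|u-w|,|w-v|)\le\ell$, for some $\ell>0$. Emission far from both quarks may thus be suppressed in an arbitrary way.

Let $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$, let $\gamma_c=0.6275\ldots$ solve $\chi=\gamma\chi'$, and put
\begin{equation}
\lambda=\chi'(\gamma_c)\simeq4.8834,\qquad L(t)=\ee^{\lambda t/2}(1+t)^{-3/(4\gamma_c)} .
\end{equation}
We call $h$ \emph{admissible} if it is continuous on $\C^2$ and
\begin{equation}\label{eq:adm}
0\le h(u,v)\le\min\left(1,C|r|^{2\gamma_0}\right)\quad\text{for some }\gamma_0\in(\gamma_c,1).
\end{equation}
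This is a weak form of colour transparency. It holds for eikonal initial conditions with any bounded continuous profile $T(b)$. Throughout, $C$ denotes a constant that may change from line to line.

\subsection*{The cascade}

We solve (\ref{eq:BK}) by means of Mueller's cascade \cite{Mueller}, whose interpretation as a branching random walk is well known \cite{MM}. In the variable $\zeta=(w-u)/(v-u)$ the splitting rate is
\[
m(\dd\zeta)=\frac{\dd^2\zeta}{2\pi|\zeta|^2|1-\zeta|^2},\qquad
\int\left(|\zeta|^{2\gamma}+|1-\zeta|^{2\gamma}-1\right)\dd m=\chi(\gamma)\quad(0<\gamma<1).
\]
Let $\zeta_<$ and $\zeta_>$ be the smaller and the larger of $|\zeta|$ and $|1-\zeta|$. Since the total rate is infinite, we arrange the cascade in \emph{lines} that follow the longer daughter, as is done for growth-fragmentations \cite{Bertoin}. Each line carries an independent Poisson process of atoms $(s,\zeta,U)$ with intensity $\dd s\,m(\dd\zeta)\,\dd U$, where $U\in[0,1]$. At time $s$ the splitting $\zeta$ of its current dipole is accepted if $U\le\theta$. The longer daughter then continues the line, and the shorter one starts a new line, labelled by that atom.

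This is well defined. As $\int\zeta_<\,\dd m<\infty$, the sum of $\zeta_<$ over the atoms of a line in a bounded time interval is almost surely finite. Hence the product of the associated affine maps converges absolutely. Whichever atoms are accepted, the dipole stays in a compact set of dipoles of non-zero size. In particular, only finitely many atoms can have $\theta\ne1$.

If $d_i(t)$ are the dipoles present at time $t$ in the cascade started from $(u,v)$, we define, in the manner of McKean \cite{McKean},
\begin{equation}\label{eq:McKean}
P^\theta_th(u,v)=1-\E\prod_i\left[1-h(d_i(t))\right].
\end{equation}
The branching property gives $P^\theta_{t+s}=P^\theta_tP^\theta_s$. For $\theta\equiv1$ we write $P_t$. In that case the cascade is the image under $z\mapsto u+rz$ of the \emph{unit cascade} started from $(0,1)$. We denote the dipole vectors of the latter by $\rho_i(t)$, and the supremum of the moduli of its end-points up to time $t$ by $D_t$. We also set $W_t(\gamma)=\sum_i|\rho_i(t)|^{2\gamma}$.

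Expectations are computed as follows. Along the ancestry of each line, assign a factor $A(\zeta)$ to each atom that is passed and $B(\zeta)$ to each birth, with $A-1$ and $B$ integrable. By the Campbell--Mecke formula, the lines of generation $k$ have expected total weight $\ee^{t\int(A-1)\dd m}(t\int B\,\dd m)^k/k!$. The sum over $k$ is
\begin{equation}\label{eq:Campbell}
\exp\Big(t\int(A+B-1)\,\dd m\Big).
\end{equation}
Thus, for any unitary character $\phi$ of the multiplicative group $\C\setminus\{0\}$ and $0<\gamma<1$,
\begin{equation}\label{eq:char}
\E\sum_i|\rho_i(t)|^{2\gamma}\phi(\rho_i(t))=\exp\Big(t\chi(\gamma)+t\int[\phi(\zeta)-1]\,2|\zeta|^{2\gamma}\dd m\Big).
\end{equation}

We understand the singular integral in (\ref{eq:BK}) as the limit of regulated ones. A \emph{regulator} is an indicator function $\kappa_\epsilon(u,v,w)$ multiplying $\theta$. It must make the total rate bounded in $(u,v)$, and equal $1$ on any given compact set of triples of distinct points once $\epsilon$ is small.

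\begin{lemma}\label{lem:sol}
Let $h$ be continuous, with $0\le h\le\min(1,C|r|^{2\gamma})$ for some $\gamma\in(0,1)$. For every regulator, the solution of the regulated equation tends to $P_t^\theta h$ as $\epsilon\to0$. The limit is continuous in $(t,u,v)$. Both it and the regulated solutions are bounded by $C\ee^{Ct}|r|^{2\gamma}$.
\end{lemma}

\begin{proof}
The regulated cascade is finite. Conditioning on its first splitting shows that (\ref{eq:McKean}) solves the regulated equation, whose $[0,1]$-valued solution is unique by Gronwall's inequality.

Use the same atoms for all $\epsilon$ and all initial dipoles. Whichever atoms are accepted, $\sum_ih(d_i)$ is bounded term by term by $C|r|^{2\gamma}$ times the weights with $A=\max(1,\zeta_>)^{2\gamma}$ and $B=\zeta_<^{2\gamma}$. Equation (\ref{eq:Campbell}) gives the stated bound. By dominated convergence it remains to show that each line converges almost surely, when $\epsilon\to0$ or when $(t,u,v)$ converges to a point with $u\neq v$.

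Suppose that the initial dipole of a line converges. By the compactness noted above, each of its atoms eventually passes the regulator. Take in time order the finitely many atoms that can have $\theta\ne1$. The dipole just before such an atom converges, by absolute convergence of the product. Since $U\neq\theta$ almost surely, the decision at that atom is eventually constant. Almost surely there is also no atom at time $t$. So the line and the initial dipoles of its offspring converge, and we conclude by induction on the generation.
\end{proof}

\subsection*{Estimates for the unit cascade}

\begin{lemma}\label{lem:mom}
One has $\E\,W_t(\gamma)^p<\infty$ for $1<p\le2$ and $0<p\gamma<1$. Moreover $D_t\le W_t(1/2)$.
\end{lemma}

\begin{proof}
Use the regulator $\zeta_<>\epsilon$, with corresponding eigenvalue $\chi_\epsilon\to\chi$. Then $\ee^{-s\chi_\epsilon(\gamma)}W_s(\gamma)$ is a martingale of finite variation. By the Burkholder--Davis--Gundy inequality and $p\le 2$, its centred $p$-th moment is at most $C$ times the expected sum of the $p$-th powers of its jumps. That sum equals
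\[
\int_0^t\ee^{s[\chi_\epsilon(p\gamma)-p\chi_\epsilon(\gamma)]}\dd s\int_{\zeta_<>\epsilon}\left||\zeta|^{2\gamma}+|1-\zeta|^{2\gamma}-1\right|^p\dd m ,
\]
which is bounded as $\epsilon\to0$. Fatou's lemma gives the first claim. The regulated cascade is a polygon of length $W_t(1/2)$ that starts at $0$ and passes through all end-points created so far. Letting $\epsilon\to0$ gives the second claim.
\end{proof}

We now state the result of Madaule, which builds on that of A\"id\'ekon \cite{Aidekon}. Consider a supercritical non-lattice branching random walk with positions $V_i$, which never dies out and may have infinitely many offspring. Suppose that in the first generation $\E\sum\ee^{-V_i}=1$, $\E\sum V_i\ee^{-V_i}=0$ and $\E\sum V_i^2\ee^{-V_i}<\infty$. Suppose also that $\sum(1+\max(V_i,0))\ee^{-V_i}$ has a finite moment of some order above one, which is more than Ref.~\cite{Madaule} requires. Then the following hold for generation $n$ (Theorem~1.1 and Proposition~2.1 of Ref.~\cite{Madaule}).
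\begin{itemize}
\item[(M1)] The sum $\sum V_i\ee^{-V_i}$ converges almost surely to some $Z\in(0,\infty)$. Jointly with it, the point process of the $y_i=V_i-\frac32\ln n+\ln Z$ converges in law, in the vague topology. The limit is independent of $Z$. It is a Poisson process with intensity proportional to $\ee^y\dd y$, in which each point is replaced by an independent, correspondingly shifted copy of a fixed non-trivial point process.
\item[(M2)] For $p>1$, $n\ge2$ and $y\ge1$, one has $\Prob\left(n^{3p/2}\sum\ee^{-pV_i}\ge\ee^{py}\right)\le C_p(1+y)\ee^{-y}$.
\end{itemize}
We apply this to $V_i=t\chi(\gamma_c)-2\gamma_c\ln|\rho_i(t)|$ at the times $t=2^{-k}n$, with $k$ fixed. The three expectations and the non-lattice property follow from (\ref{eq:char}), and the last hypothesis follows from Lemma~\ref{lem:mom}. The limit $Z$ is the same for every $k$, since all these time lattices contain the integers.

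Fix $\beta\in(\gamma_c,\gamma_0)$ so close to $\gamma_c$ that
\begin{equation}\label{eq:beta}
\chi(\beta)-2<\lambda\beta ,
\end{equation}
and let $\|h\|=\sup|h(u,v)|/|r|^{2\beta}$. This norm is finite for admissible $h$.

\begin{lemma}\label{lem:est}
For $0<a<\gamma_c$, all $t\geq0$ and admissible $h,h'$,
\begin{gather}
\E\,W_t(\beta)^{a/\beta}\le CL(t)^{2a},\qquad \E\,D_t\le CL(t),\label{eq:WD}\\
|P_th-P_th'|\le C\,\|h-h'\|^{a/\beta}\,(|r|L(t))^{2a},\label{eq:stab}
\end{gather}
where $C$ depends only on $a$ and $\beta$.
\end{lemma}

\begin{proof}
At integer times the first bound is obtained by integrating (M2) with $p=\beta/\gamma_c$. Jensen's inequality, conditional on the cascade at the preceding integer time, extends it to all $t$.

Next, $D_{n+1}\le D_n+\sup_i|\rho_i(n)|D^{(i)}$, where the $D^{(i)}$ are independent copies of $D_1$. By Lemma~\ref{lem:mom}, $\E D_1^{2\beta}<\infty$. Bounding the supremum by the $\ell^{2\beta}$ norm and using Jensen's inequality, we get
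\[
\E D_{n+1}-\E D_n\le C\,\E\,W_n(\beta)^{1/(2\beta)}\le CL(n).
\]
Here we took $a=1/2$, which is allowed because $\gamma_c>1/2$. Summing over $n$ gives the second bound.

Finally, the products in (\ref{eq:McKean}) for $h$ and $h'$ differ by at most $\min(1,\|h-h'\||r|^{2\beta}W_t(\beta))$. Since $\min(1,y)\le y^{a/\beta}$, this gives (\ref{eq:stab}).
\end{proof}

The cascades with and without $\theta$ coincide up to time $t$ if $2|r|D_t\le\ell$. Markov's inequality and (\ref{eq:stab}), with $h'=0$ and $a=1/2$, therefore give
\begin{equation}\label{eq:apriori}
|P_t^\theta h-P_th|\le C|r|L(t)/\ell,\qquad P^\theta_th\le C_{h,\ell}\,|r|L(t).
\end{equation}
The first constant does not depend on $h$.

\section{Geometric scaling at fixed impact parameter}

The scaling function has the form introduced by Lalley and Sellke \cite{LS} for branching Brownian motion,
\begin{equation}\label{eq:Phi}
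\Phi(x)=1-\E\exp\left(-c\,x^{2\gamma_c}Z\right).
\end{equation}
It increases continuously and strictly from $0$ to $1$. We fix $c$ by $\Phi(\sqrt2)=1-\ee^{-1/2}$. Following Ref.~\cite{MGW}, we define $Q_S^2=2/r_S^2$, where $r_S$ is the smallest size at which the amplitude reaches $1-\ee^{-1/2}$, for given $b$ and orientation.

\begin{theorem}\label{th:local}
For every $\theta$ and every admissible $h\not\equiv0$ there is a continuous function $q:\C\to(0,\infty)$ such that the solution of (\ref{eq:BK}) obeys
\begin{equation}\label{eq:main}
N_{uv}(t)-\Phi\big(q(b)\,|r|L(t)\big)\longrightarrow0\qquad(t\to\infty),
\end{equation}
uniformly for bounded $b$, bounded $|r|L(t)$ and all orientations. Consequently
\begin{equation}\label{eq:Qs}
Q_S^2(Y,b)=q(b)^2\;\ee^{\lambda\abar Y}\,(\abar Y)^{-3/(2\gamma_c)}\,[1+o(1)].
\end{equation}
\end{theorem}

\begin{proof}
Fix $b$. We say that an amplitude \emph{scales}, with constant $q\in[0,\infty)$, if it tends to $\Phi(qx)$ along every sequence with
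\begin{equation}\label{eq:seq}
t\to\infty,\qquad u\to b,\qquad |r|L(t)\to x\in(0,\infty).
\end{equation}
A fixed shift of $t$ preserves this property, since $L(t-T)/L(t)\to\ee^{-\lambda T/2}$.

We shall repeatedly use a closure principle. Suppose that amplitudes $N^{(k)}$ scale with constants $q_k$. Suppose also that $\limsup|P_t^\theta h-N^{(k)}|\le e_k(x)$ along all sequences (\ref{eq:seq}), where $e_k(x)\to0$ as $k\to\infty$. Then $P_t^\theta h$ scales. Indeed, all its limit points lie within $e_k(x)$ of $\Phi(q_kx)$. So $q_k$ converges to some $q\in[0,\infty]$, and $P_t^\theta h\to\Phi(qx)$. The value $q=\infty$ is excluded by (\ref{eq:apriori}) at small $x$.

In the first three steps $\theta\equiv1$.

\medskip\noindent\emph{Step 1: uniform and isotropic targets.} This step is a direct use of (M1); a similar use for kinetic equations is made in Ref.~\cite{BKM}. Let $h=h(|r|)$, and assume first that $h<1$ and that it has compact support in $(0,\infty)$. At $t=2^{-k}n$,
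\[
|r\rho_i|^{2\gamma_c}=c_n\,(|r|L(t))^{2\gamma_c}\,Z\,\ee^{-y_i},\qquad c_n=\left[(1+t)/n\right]^{3/2}\to2^{-3k/2}.
\]
Thus $1-P_th$ is a Laplace functional of the process $(y_i)$, with a continuous, compactly supported test function. In the limit its argument is shifted by $s=\ln(x^{2\gamma_c}Z)+\text{const}$. For the intensity $\ee^y\dd y$, such a shift multiplies the Laplace exponent by $\ee^s$. Hence (M1) gives
\[
1-P_th\to\E\exp(-A_hx^{2\gamma_c}Z),\qquad 0<A_h<\infty\ \text{ if }h\not\equiv0 .
\]
Every admissible $h(|r|)$ is a $\|\cdot\|$-limit of such functions. By (\ref{eq:stab}) and closure, $P_th$ scales along each lattice $2^{-k}\mathbb N$. The constant $q$ is independent of $k$, because the lattices are nested.

For real $t$ write $t=t'+s$, with $t'\in2^{-k}\mathbb N$ and $0\le s<2^{-k}$. Lemma~\ref{lem:sol} and $\beta<\gamma_0$ imply that $\|P_sh-h\|\to0$ as $s\to0$. By (\ref{eq:stab}), $P_th=P_{t'}P_sh$ is therefore arbitrarily close to $P_{t'}h$ when $k$ is large. The limit points of $P_{t'}h$ lie between $\Phi(qx\ee^{-\lambda2^{-k-1}})$ and $\Phi(qx)$. Letting $k\to\infty$ shows that $P_th$ scales.

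\medskip\noindent\emph{Step 2: the orientation is forgotten.} Let $h=h(r)$ depend on the vector $r$. Put $N_n=P_nh$, and let $Mg(r)=\E\sum_ig(r\rho_i(1))$ be the linear evolution over unit time. For $a_i\in[0,1]$ one has $0\le\sum a_i-1+\prod(1-a_i)\le\frac12(\sum a_i)^2$. Also, (\ref{eq:stab}) with $a=\beta/2$ gives $N_n\le C(|r|L(n))^\beta$. So, by Lemma~\ref{lem:mom}, the non-linear correction $G_n=MN_n-N_{n+1}$ satisfies
\begin{equation}\label{eq:G}
G_n\ge0,\qquad \|G_n\|\le CL(n)^{2\beta}\,\E\,W_1(\beta/2)^2\le CL(n)^{2\beta}.
\end{equation}

By (\ref{eq:char}), the measure $\ee^{-k\chi(\beta)}\E\sum_i|\rho_i(k)|^{2\beta}\delta_{\rho_i(k)}$ is the law at time $k$ of a L\'evy process on $\C\setminus\{0\}$, with jump measure
\[
2|\zeta|^{2\beta}m(\dd\zeta)\;\ge\;\frac{|\zeta|^{2\beta-2}\,\dd^2\zeta}{\pi(1+|\zeta|)^2}.
\]
The measure on the right is rotation invariant and has mass $2\Gamma(2\beta)\Gamma(2-2\beta)\ge2$. After one jump from this component, the phase is uniform and independent of the modulus. The probability of no such jump is at most $\ee^{-2k}$. For $g\ge0$ and $|r'|=|r|$ it follows that
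\begin{equation}\label{eq:mix}
|M^kg(r)-M^kg(r')|\le\ee^{k[\chi(\beta)-2]}\,\|g\|\,|r|^{2\beta}.
\end{equation}

For integer $T$ define the isotropic admissible function $\bar N_T(r)=N_T(|r|)$. Insert (\ref{eq:G}) and (\ref{eq:mix}) into the identity $N_T=M^Th-\sum_{n<T}M^{T-1-n}G_n$. By (\ref{eq:beta}) the resulting sum is dominated by its last terms, so $\|N_T-\bar N_T\|\le CL(T)^{2\beta}$, with $C$ independent of $T$. Now (\ref{eq:stab}) with $a=1/2$ gives
\[
|P_th-P_{t-T}\bar N_T|\le C\,|r|\,L(T)L(t-T)\longrightarrow C\,x\,(1+T)^{-3/(4\gamma_c)}
\]
along (\ref{eq:seq}). The limit vanishes as $T\to\infty$, owing to the power correction in $L$. Since $P_{t-T}\bar N_T$ scales by Step~1, so does $P_th$.

\medskip\noindent\emph{Step 3: the position is frozen.} Let $h$ be any admissible function. Multiply it by a compactly supported continuous cut-off that equals $1$ for $|u|,|v|\le\Lambda$. This changes $P_th$ by at most $\Prob(|u|+|r|D_t>\Lambda)$, which is asymptotically at most $Cx/(\Lambda-|b|)$. By closure we may thus assume that $h$ has compact support. Uniform continuity and (\ref{eq:adm}) then give
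\[
\omega(\eta)\equiv\sup_{|z|\le\eta}\|h(\cdot+z,\cdot+z)-h\|\to0\qquad(\eta\to0).
\]

Define the translation invariant admissible function $f_T(r)=P_Th(b,b+r)$. The amplitude $P_{t-T}f_T$ can be computed from the same cascade as $P_th$. One translates each dipole $(u_i,v_i)$ present at time $t-T$ by $b-u_i$, together with all its descendants, and evaluates (\ref{eq:McKean}) at time $t$. If all these translations have length at most $\eta$, the two products differ by at most $\min(1,\omega(\eta)|r|^{2\beta}W_t(\beta))$. By (\ref{eq:WD}),
\[
|P_th-P_{t-T}f_T|\le\Prob\big(|u-b|+|r|D_{t-T}>\eta\big)+C\,\omega(\eta)^{1/(2\beta)}|r|L(t).
\]
The upper limit of the right-hand side is at most $Cx\,[\ee^{-\lambda T/2}/\eta+\omega(\eta)^{1/(2\beta)}]$. With $\eta=\ee^{-\lambda T/4}$ this vanishes as $T\to\infty$. Since $P_{t-T}f_T$ scales by Step~2, so does $P_th$.

\medskip\noindent\emph{Step 4: confinement.} For general $\theta$ the function $P_T^\theta h$ is admissible by Lemma~\ref{lem:sol}. So $P_{t-T}P^\theta_Th$ scales by Step~3. By (\ref{eq:apriori}),
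\[
|P^\theta_th-P_{t-T}P_T^\theta h|\le C|r|L(t-T)/\ell\longrightarrow C\,x\,\ee^{-\lambda T/2}/\ell .
\]
Therefore $P_t^\theta h$ scales at every $b$, with some constant $q(b)$.

\medskip\noindent\emph{Step 5: properties of $q$.} We first show that $P_1^\theta h>0$ whenever $u\neq v$. The space of such dipoles is connected. So any of them can be brought into the open set $\{h>0\}$ by finitely many moves, each displacing one end by less than $\ell$ and by less than half of the current size. With positive probability, the atoms of the first line in $[0,1]$ approximate these moves, while its other atoms have an arbitrarily small sum of $\zeta_<$. All of them are then accepted, which proves the claim.

Apply Step~1 to a non-zero isotropic function that is smaller than $1$ and supported in $1\le|r|\le2$. It shows that for large $t$ the unit cascade contains a dipole of size in $[L(t),2L(t)]$ with probability at least some $2p>0$. By (\ref{eq:WD}) we can choose $\Lambda$ with $\Prob(D_t>\Lambda L(t))\le p$. Start from $u=b$ and $|r|L(t)=x=\ell/(2\Lambda)$. With probability at least $p$, the factor $\theta$ has not acted by time $t$, and some dipole has size at least $x$ and both ends within $\ell/2$ of $b$. Such dipoles form a compact set, on which $P_1^\theta h$ has a positive minimum. So $P^\theta_{t+1}h$ stays away from zero, and $q(b)>0$.

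The limit $\Phi(q(b)x)$ is attained along all sequences (\ref{eq:seq}), and also for $x=0$ by (\ref{eq:apriori}). Convergence along all such sequences implies that the limit is continuous in $(b,x)$ and that the convergence is locally uniform. This proves (\ref{eq:main}) and the continuity of $q$. As $\Phi$ is strictly increasing, $q(b)r_SL(t)\to\sqrt2$, which is (\ref{eq:Qs}).
\end{proof}

\section{Cross sections and the black disc limit}

In this section $\theta\equiv1$. Finite cross sections require a target of finite extent. Let
\[
\delta(u,v)=|u-v|\big/\sqrt{(1+|u|^2)(1+|v|^2)}
\]
be the chordal distance on the Riemann sphere. We call an admissible $h$ \emph{localised} if it extends continuously to pairs of points of the sphere and $h\le C\delta^{2\gamma_0}$. An example is any admissible Wilson line correlator $h=1-\mathrm{Re}\,\langle\mathrm{tr}\,U_uU_v^\dagger\rangle/N_c$ with $U=1$ outside a disc. Such an $h$ vanishes when both ends are outside the disc, and does not depend on the position of an end that is outside.

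We study the total and elastic dipole cross sections, and introduce two universal numbers:
\begin{equation}
\sigma_{q\bar q}(t,r)=2\int\dd^2b\,N,\qquad\sigma_{\rm el}(t,r)=\int\dd^2b\,N^2,\qquad I_k=\int_0^\infty\frac{\dd x}{x^2}\,\Phi(x)^k\quad(k=1,2).
\end{equation}
From now on we fix $a\in(1/2,\gamma_c)$. Theorem~\ref{th:local} and (\ref{eq:stab}) give $\Phi(x)\le Cx^{2a}$, so the $I_k$ are finite.

\begin{theorem}\label{th:cross}
Let $h\not\equiv0$ be localised. Then $|b|^2q(b)\to q_\infty\in(0,\infty)$ as $|b|\to\infty$, and the following hold as $t\to\infty$.
\begin{itemize}
\item[(a)] If $|r|L(t)\to x\in(0,\infty)$, then $\sigma_{q\bar q}\to\Sigma(x)\equiv2\int\dd^2b\,\Phi(q(b)x)$.
\item[(b)] Let $|r|L(t)\to\infty$ and $|r|/L(t)\to0$, as is the case for fixed $r\neq0$. Put $R^2=q_\infty|r|L(t)$. Then $N\to\Phi(|y|^{-2})$ at $b=Ry$ for every $y\neq0$, and
\begin{equation}\label{eq:sigma}
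\sigma_{q\bar q}=2\pi I_1\,q_\infty\,|r|\,\frac{\ee^{\lambda t/2}}{t^{3/(4\gamma_c)}}\,[1+o(1)],\qquad
\frac{\sigma_{\rm el}}{\sigma_{q\bar q}}\to\frac{I_2}{2I_1}.
\end{equation}
\item[(c)] With $\Delta=4\ln2-\lambda/2$ and Catalan's constant $\mathsf G$,
\begin{equation}\label{eq:ratio}
0.037<\Delta\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}\le\frac{I_2}{2I_1}\le\frac{\pi\Delta}{16\,\mathsf G}<0.071 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
The inversion $z\mapsto1/z$ preserves the measure in (\ref{eq:BK}) and the distance $\delta$. It thus preserves the equation with the regulator $\delta(u,w),\delta(w,v)>\epsilon$, whose total rate is at most $C\epsilon^{-4}$. The function $\tilde h(u,v)=h(1/u,1/v)$ is admissible, since $\delta\le|r|$. Lemma~\ref{lem:sol} and (\ref{eq:stab}) give, for $u,v\neq0$,
\begin{equation}\label{eq:inv}
P_th(u,v)=P_t\tilde h(1/u,1/v)\le C\left(\frac{|r|L(t)}{|u||v|}\right)^{2a}.
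\end{equation}
Let $\tilde q$ be the profile that Theorem~\ref{th:local} assigns to $\tilde h$. The equality in (\ref{eq:inv}) implies $q(b)=\tilde q(1/b)/|b|^2$. Hence $q_\infty=\tilde q(0)$.

For $|b|\ge|r|$ we have $|u||v|\ge|b|^2/4$. Since $4a>2$, the bound (\ref{eq:inv}) is integrable at large $b$, and (a) follows by dominated convergence.

In case (b), $R\to\infty$ and $|r|/R\to0$. At $b=Ry$ the inverted dipole tends to the origin, and its size multiplied by $L(t)$ tends to $1/(q_\infty|y|^2)$. Theorem~\ref{th:local} for $\tilde h$ gives $N\to\Phi(|y|^{-2})$. For large $t$ we also have $N\le\min(1,C|y|^{-4a})$. Dominated convergence and $\int\dd^2y\,\Phi(|y|^{-2})^k=\pi I_k$ give (\ref{eq:sigma}).

For (c) we derive a sum rule for $\Phi$. Take an isotropic $f$ as in Step~1, with $q>0$. Then $F_t(r)=P_tf(r/[qL(t)])$ tends to $\Phi(|r|)$ and is bounded by $C|r|^{2a}$. By scale invariance, $P_sF_t(r)=P_{t+s}f(r/[qL(t)])$. Letting $t\to\infty$, with dominated convergence in (\ref{eq:McKean}), we obtain
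\[
P_s\Phi(r)=\Phi(\ee^{\lambda s/2}|r|).
\]
Now take (\ref{eq:BK}) with initial condition $\Phi(|r|)$ and regulator $\zeta_<>\epsilon$. Integrate it against $\dd|r|/|r|^2$ and over $0\le s\le1$. The linear terms produce the factor $\chi_\epsilon(1/2)$. By Lemma~\ref{lem:sol} the solution is at most $\min(1,C|r|^{2a})$, uniformly in $\epsilon$. By the Cauchy--Schwarz inequality the integrated quadratic term is then at most $C\sqrt{\zeta_<\zeta_>}$, which is $m$-integrable. We may thus let $\epsilon\to0$. Cancelling the common factor $\int_0^1\ee^{\lambda s/2}\dd s$, and using $\chi(1/2)=4\ln2$, we find
\begin{equation}\label{eq:sumrule}
\Delta\,I_1=\int m(\dd\zeta)\int_0^\infty\frac{\dd x}{x^2}\,\Phi(\zeta_<x)\,\Phi(\zeta_>x).
\end{equation}

The inner integral is at least $\zeta_<I_2$, because $\Phi$ increases. It is at most $\sqrt{\zeta_<\zeta_>}\,I_2$, by the Cauchy--Schwarz inequality. The complex beta integral gives
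\[
\int\sqrt{\zeta_<\zeta_>}\,\dd m=\frac1{2\pi}\int\frac{\dd^2\zeta}{|\zeta|^{3/2}|1-\zeta|^{3/2}}=\frac{\Gamma(1/4)^2}{2\,\Gamma(3/4)^2}\simeq4.3769 .
\]
The substitution $z=\zeta/(\zeta-1)$ in the half-plane $\mathrm{Re}\,\zeta<1/2$ gives
\[
\int\zeta_<\,\dd m=\frac1\pi\int_{|z|<1}\frac{\dd^2z}{|z||1-z|}=\frac4\pi\int_0^1\mathsf K(k)\,\dd k=\frac{8\,\mathsf G}\pi\simeq2.3325 ,
\]
where $\mathsf K$ is the complete elliptic integral of the first kind. With $\Delta\simeq0.33089$ this proves (\ref{eq:ratio}).
\end{proof}

The amplitude does become black at small $|b|/R$. The ratio is nevertheless small, because the grey region expands at the same rate as the black one and has a slowly decreasing tail. In the same way $\sigma_{q\bar q}$ does not level off above the saturation radius, but grows linearly with $|r|$.

Geometric scaling of the $\gamma^*p$ cross section follows without the usual replacement of the $b$ integral by a constant area. For massless quarks,
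\[
\sigma^{\gamma^*p}=\int\frac{\dd^2r}{|r|^2}\,\Omega(Q|r|)\,\sigma_{q\bar q}(t,r),
\]
where the photon wave function gives $0\le\Omega(y)\le C/(1+y^2)$. We claim that $\sigma_{q\bar q}\le C|r|L(t)$ for all $r$. For $|r|\le L$, use $N\le1$ in the disc $|b|^2\le|r|L$ and (\ref{eq:inv}) outside it. For $|r|>L$, the integral of (\ref{eq:inv}) over the plane is $C|r|L\,(L/|r|)^{2a-1}$. Dominated convergence and part (a) now give, at fixed $x=L(t)/Q$,
\begin{equation}
\sigma^{\gamma^*p}\longrightarrow2\pi\int_0^\infty\frac{\dd y}{y}\,\Omega(y)\,\Sigma(xy).
\end{equation}

The profile $q(b)$ is not universal, and this settles the question of Ref.~\cite{Gubser}. Let $h_\pm$ be the translates by $\pm z$ of a localised $h_0\not\equiv0$ with profile $q_0$, and let $h=\max(h_+,h_-)$. Equation (\ref{eq:McKean}) gives $P_th_\pm\le P_th\le P_th_++P_th_-$. Hence $q(\pm z)\ge q_0(0)$, whereas $\Phi(q(0))\le\Phi(q_0(z))+\Phi(q_0(-z))\to0$ as $|z|\to\infty$. For large $|z|$ the function $1/q$ is therefore not convex. For an $SO(3)$-symmetric solution it is a positive multiple of $R_0^2+|b-b_0|^2$, which is convex. So the evolution does not in general approach a symmetric solution.

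\section{Concluding remarks}

The universality of the saturation front requires neither a uniform target nor a perturbative kernel at large distances. A dipole of size $1/Q_S$ develops a cascade that stays small until a bounded interval of rapidity before the interaction. By then it has lost its orientation but has not moved. The shape of the target and the confining cut-off act only in that last interval, and so they can only fix the factor $q(b)$. This gives an asymptotic justification of dipole models that place the $b$ dependence in a factorised saturation scale, as the b-CGC model does. Without confinement, however, the profile of a localised target has the tail $Q_S\propto b^{-2}$ and cannot be Gaussian.

The results are limited to leading logarithmic accuracy and fixed coupling, and Pomeron loops are not included. We have not estimated the rate of convergence, so no conclusion is drawn about the value of $Q_S$ at HERA energies. Theorem~\ref{th:cross} concerns the unmodified kernel, for which it gives the precise form of the violation of the Froissart bound found in Ref.~\cite{KW}. Its localisation hypothesis excludes eikonal forms in which $T(b)$ is evaluated at the midpoint of an arbitrarily large dipole, although Theorem~\ref{th:local} covers them. The extension to running coupling, and the growth of the cross sections for a confining kernel, remain open.

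\end{document}
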